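\documentclass[11pt,onecolumn,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Nonlinear Fresnel law for deep-water solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deep-water soliton that passes through a slit has been observed to develop Fresnel fringes while keeping its discrete scattering eigenvalue. Here we derive the law behind this observation from the hyperbolic nonlinear Schr\"odinger equation, with error bounds that are uniform in the slit width. The soliton acts as a waveguide for the waves emitted by the two edges. The fringes therefore keep their Fresnel form and more than $93\%$ of their contrast, but their phase shifts by about $\frac14(7-\sqrt{17})\,k_0\epsilon^2L$, where $k_0$ is the carrier wavenumber, $\epsilon$ the steepness and $L$ the distance. This law is asymptotically exact at large Fresnel number, without any expansion in $k_0\epsilon^2L$, whereas the linear law is not. We prove it at any distance over which the wave amplitude stays bounded, and we prove the bound itself at short distances and, for weak screens, at any prescribed distance. At short distances we also obtain the eigenvalue at every transverse position, and the threshold aperture $0.50\sqrt{\lambda_0L}$, with $\lambda_0=2\pi/k_0$, below which it disappears.
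\end{abstract}

\maketitle

The fringes behind an aperture can be understood as the interference of the transmitted wave with waves emitted by the edges~\cite{BornWolf}. This idea, which goes back to Young, underlies the geometrical theory of diffraction~\cite{Keller}. It applies to any linear wave, including swell that enters a gap in a breakwater~\cite{Penney}.

Less is known when the transmitted wave is a soliton. On deep water, envelope solitons~\cite{Zakharov} are unstable to transverse perturbations~\cite{ZR,DPC,PRKD}, and simulations show that localized packets eventually disperse~\cite{AMR}. Truncated solitons have been described by modulation theory in shallow water~\cite{RMBH}. Nonlinear diffraction by sharp edges has been analyzed for the one-dimensional Schr\"odinger equation~\cite{Manakov,DM}, by inverse scattering methods that are not available for a pulse in two dimensions.

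Novkoski \emph{et al.}~\cite{Novkoski} recently sent deep-water solitons through a slit in a large basin. They found that the transverse profile agrees with linear Fresnel theory, up to a fitted amplitude factor, while the signals at the probes retain a soliton eigenvalue. They also found that the eigenvalue is lost for narrow slits, and proposed an empirical formula for the wavefront curvature. Their evidence is experimental and numerical, and their explanation is qualitative. The agreement with linear theory is puzzling because the probes were about one nonlinear length from the slit. Why should Fresnel's law hold there, and how accurate is it?

In this paper, we answer both questions within the envelope equation used in Ref.~\cite{Novkoski}. We construct the diffracted field, bound the error, and deduce a corrected Fresnel law with no adjustable parameter. Two physical ingredients are classical. A weak wave feels twice the nonlinear potential that a strong wave exerts on itself~\cite{CKG}, and a soliton can guide a weak wave~\cite{DBF}. The resulting waveguide operator also governs the short-wave instability studied in Ref.~\cite{PRKD}. Our contribution is the diffraction law and its proof.

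\section{Theoretical background}

The envelope $A$ of a carrier with wavenumber $k_0=2\pi/\lambda_0$, frequency $\omega_0=\sqrt{gk_0}$ and group velocity $c_g$ obeys the hyperbolic nonlinear Schr\"odinger equation (HNLSE)~\cite{Zakharov,Novkoski}
\begin{equation}
A_x+\frac{1}{c_g}A_t=-i\Big(\frac1gA_{tt}-\frac{1}{2k_0}A_{yy}\Big)-ik_0^3|A|^2A .
\end{equation}
For a soliton of amplitude $a$ and steepness $\epsilon=k_0a$, we set
\[
u=\bar A/a,\qquad Z=k_0\epsilon^2x,\qquad Y=k_0\epsilon y,\qquad
T=\epsilon\omega_0(t-x/c_g)/\sqrt2 ,
\]
which gives
\begin{equation}\label{eq:hnls}
iu_Z+\tfrac12u_{TT}-\tfrac12u_{YY}+|u|^2u=0 .
\end{equation}
The incident soliton is $S_1=e^{iZ/2}\sech T$.

The soliton content of the signal recorded at a point $(Z,Y)$ is defined by the inverse scattering transform (IST). It consists of the eigenvalues $\zeta$, with $\im\zeta>0$, of the Zakharov--Shabat problem~\cite{ZS}
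\begin{equation}\label{eq:zs}
\partial_T\phi_1=-\tfrac i2\zeta\phi_1+u\phi_2,\qquad
\partial_T\phi_2=\tfrac i2\zeta\phi_2-\bar u\phi_1 .
\end{equation}
With this normalization, $S_1$ has the single eigenvalue $\zeta=i$.

\section{Setup of the problem}

A slit of width $D$ has the aperture function $p(Y)$, equal to $1$ for $|Y|<d/2$ and to $0$ otherwise, where $d=k_0\epsilon D$. We call $|Y|<d/2$ the lit zone. We neglect side walls and solve Eq.~\eqref{eq:hnls} on the whole $(T,Y)$ plane, with
\begin{equation}\label{eq:data}
u(0,T,Y)=[1-\mu+\mu p(Y)]\sech T,\qquad 0<\mu\le1 .
\end{equation}
The experiment corresponds to $\mu=1$. Smaller values describe a partly transparent screen, obtained by driving the outer wavemakers at reduced amplitude.

Let $S_0$ be the $Y$-independent solution with data $(1-\mu)\sech T$, so that $S_0=0$ when $\mu=1$. We write $S_p$ for the field equal to $S_1$ in the lit zone and to $S_0$ outside. By a solution on $[0,Z_1]$ we mean a bounded function $u$ that satisfies Eqs.~\eqref{eq:hnls} and \eqref{eq:data}, with $u-S_p$ continuous in $Z$ with values in $L^2(\mathbb R^2)$. It is unique by Gronwall's inequality.

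The linear Fresnel factor $F$ solves $iF_Z=\frac12F_{YY}$ with $F(0,Y)=p(Y)$. It is the sum of the aperture function and two edge waves,
\begin{equation}\label{eq:fresnel}
F=p+E(\sigma_+)+E(\sigma_-),\qquad \sigma_\pm=\frac{d/2\pm Y}{\sqrt Z},
\end{equation}
where
\begin{equation}\label{eq:E}
E(\sigma)=-\sgn(\sigma)\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int_{|\sigma|}^\infty e^{-is^2/2}\,ds
=\frac{e^{3i\pi/4-i\sigma^2/2}}{\sqrt{2\pi}\,\sigma}+O(|\sigma|^{-3}).
\end{equation}
At $x=L$ we have $\sigma_\pm=(D/2\pm y)\sqrt{k_0/L}$, so $F$ does not depend on $\epsilon$. We denote by $\Delta=\big||Y|-d/2\big|$ the distance to the nearest shadow boundary, and put $W=1+\Delta/\sqrt Z$. We also consider a single edge. In that case the lit zone is $Y>0$, there is one edge wave, with $\sigma=Y/\sqrt Z$, and $\Delta=|Y|$.

We measure the signal at one probe by
\[
|f|_2^2=\int|f|^2dT,\qquad |f|_X^2=\int\big(|f|^2+|f_T|^2+T^2|f|^2\big)dT .
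\]
The space $X$ is an algebra, and its norm controls both $\sup_T|f|$ and $\int|f|\,dT$. The norms $\|f\|_2$ and $\|f\|_X$ are the $L^2(dY)$ norms of $|f|_2$ and $|f|_X$.

\section{Edge waves of a diffracted soliton}

An edge wave travels along the straight ray that joins the edge to the probe. Its longitudinal profile evolves in the potential created by the wave it crosses. Let $U_j(Z,Z')$, $j=0,1$, be the propagator of the linear equation
\begin{equation}\label{eq:guide}
i\psi_Z+\tfrac12\psi_{TT}+2|S_j|^2\psi=0 .
\end{equation}
A ray that stays in the lit zone up to the distance $\tau$, and then enters the shadow, carries the profile
\[
\psi(Z,\tau)=U_0(Z,\tau)\,U_1(\tau,0)\sech T .
\]
For the two rays that reach $(Z,Y)$ we have $\tau_\pm=0$ if $\sigma_\pm<0$, and $\tau_\pm=Z\min(1,n/\sigma_\pm)$ if $\sigma_\pm>0$, where $n=d/\sqrt Z$. This leads to the field
\begin{equation}\label{eq:ustar}
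u_*=S_p+\mu\sum_\pm E(\sigma_\pm)\,\psi(Z,\tau_\pm).
\end{equation}
Our main result justifies this formula (see Methods for all proofs).

\begin{theorem}\label{thm}
Let $Z_1>0$.

(a) Let $u$ be a solution on $[0,Z_1]$ with $|u|\le\Lambda$. For $0<Z\le Z_1$,
\begin{equation}\label{eq:main}
|u-u_*|_X\le C\mu Z\,W^{-1/2}\quad\text{for all }Y,\qquad
\|\Delta\,(u-u_*)\|_X\le C\mu Z^{7/4}.
\end{equation}
The constant $C$ depends only on $Z_1$ and $\Lambda$, and not on $d$ or $\mu$.

(b) For a single edge, one has in addition
\begin{equation}\label{eq:edge}
|u-u_*|_2\le C\mu Z\,W^{-3/2}\quad\text{for all }Y .
\end{equation}

(c) There are an absolute constant $Z_0>0$ and a number $\mu_0(Z_1)>0$ with the following property. If $Z_1\le Z_0$, or if $\mu\le\mu_0(Z_1)$, the solution exists on $[0,Z_1]$, with a bound $\Lambda$ independent of $d$ and $\mu$.
\end{theorem}

The edge waves have size $\mu W^{-1}$. Far from the shadow boundaries they therefore dominate the error, in mean square for a slit and pointwise for a single edge. This does not require $Z$ to be small. For an opaque screen and $Z>Z_0$, the amplitude bound $\Lambda$ is a hypothesis that we do not prove. It is an instance of the large-data regularity problem for the HNLSE discussed in Ref.~\cite{SW}. Physically, such a bound is needed for the envelope equation to apply, since $\epsilon|u|$ is the local steepness.

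\section{Fringes of the energy and of the IST eigenvalue}

In the lit zone, both edge waves have the profile $U_1(Z,0)\sech T=e^{iZH}\sech T$, where $H=\frac12\partial_T^2+2\sech^2T$. Equation~\eqref{eq:ustar} becomes
\begin{equation}\label{eq:lit}
u_*=e^{iZ/2}\sech T+\mu(F-1)\,e^{iZH}\sech T .
\end{equation}
The interference of the two terms is governed by their overlap,
\begin{equation}
G(Z)=\tfrac12e^{-iZ/2}\int\sech T\;e^{iZH}\sech T\,dT .
\end{equation}

The P\"oschl--Teller operator $H$ has the fundamental mode $\sech^\ell T$, with eigenvalue $\ell^2/2$, where $\ell(\ell+1)=4$, that is, $\ell=(\sqrt{17}-1)/2$. Its only other bound state is odd, and the rest of its spectrum is continuous~\cite{LL}. The fraction of the energy of $\sech T$ carried by the fundamental mode is
\[
P=\frac{\big(\int\sech^{\ell+1}T\,dT\big)^2}{2\int\sech^{2\ell}T\,dT}
=\frac{\sqrt\pi\;\Gamma(\frac{\ell+1}2)^2\,\Gamma(\ell+\frac12)}{2\,\Gamma(\frac\ell2+1)^2\,\Gamma(\ell)}=0.967\ldots
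\]
Since $e^{iZH}$ is unitary, we obtain for every $Z$
\begin{equation}\label{eq:G}
|G(Z)-Pe^{i\beta Z}|\le1-P,\qquad
\beta=\frac{\ell^2-1}{2}=\frac{7-\sqrt{17}}4=0.719\ldots
\end{equation}
In particular, $0.93<|G|\le1$ and $|\arg G-\beta Z|<0.035$.

We now state the law for the eigenvalue and for the normalized energy $\mathcal E=\frac12|u|_2^2$ received by a probe.

\begin{corollary}[Nonlinear Fresnel law]\label{cor:fringe}
Under the hypothesis of Theorem~\ref{thm}(a), there are constants $K$ and $C$, depending only on $Z_1$ and $\Lambda$, for which the following holds. Let $K\sqrt Z\le\delta\le d/4$. At every point of the zone $|Y|\le d/2-\delta$, problem~\eqref{eq:zs} has a simple eigenvalue $\zeta$ near $i$, and
\begin{equation}\label{eq:law}
\zeta/i-1\simeq\mathcal E-1\simeq2\mu\re\big[G(Z)(F-1)\big].
\end{equation}
More precisely, each of the first two expressions differs from the third by a relative error of at most $C(Z/\delta^2)^{1/4}$, in the $L^2(dY)$ norm over that zone.
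\end{corollary}

On the central half of the slit, the relative error is thus $O\big((\lambda_0L/D^2)^{1/4}\big)$, and it vanishes at large Fresnel number. Linear theory gives $\mathcal E=|1+\mu(F-1)|^2$, which amounts to replacing $G$ by $1$. Its relative error stays of order $|G(Z)-1|$ in the same limit. This is nonzero for every $Z>0$, because $\sech T$ has a component in the continuous spectrum of $H$, which forces $|G|<1$.

Equations~\eqref{eq:G} and \eqref{eq:law} explain why the pattern nevertheless looks linear. About $97\%$ of the energy of each edge wave is trapped by the soliton, so the edge waves cannot disperse away from it. They also acquire the same nonlinear phase, which leaves their mutual interference unchanged. The main effect of nonlinearity is a phase shift $\arg G$ relative to the soliton. For a single edge, the bright fringes of high order $j$ lie at physical distances $s_j$ from the shadow boundary, with
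\begin{equation}
s_j^2\simeq\lambda_0L\Big(2j+\frac34+\frac{\arg G(k_0\epsilon^2L)}{\pi}\Big).
\end{equation}

The comparison with Fresnel theory in Ref.~\cite{Novkoski} used $k_0\simeq4.87\ \mathrm{m^{-1}}$, $\epsilon=0.097$ and $L=20$~m. There $Z\simeq0.92$ and $\beta Z\simeq0.66$, only a tenth of a fringe. For $\epsilon=0.127$ and $L=35$~m, the predicted shift is about $2$~rad. Bright and dark fringes are exchanged near $Z=\pi/\beta\simeq4.4$. These figures are asymptotic predictions, since we have not evaluated the constants $C$.

\section{Threshold aperture and curvature radius}

At short distances we can also describe narrow slits and the shadow boundaries. In this section $\mu=1$, and no amplitude bound is assumed.

\begin{corollary}\label{cor:near}
There are absolute constants $Z_0',C>0$ such that, for $0<Z\le Z_0'$ and for all $d$ and $Y$,
\begin{equation}\label{eq:near}
|u-F\sech T|_X\le CZ .
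\end{equation}
Where $|F|<\frac12-CZ$, problem~\eqref{eq:zs} has no eigenvalue. Where $|F|>\frac12+CZ$, it has exactly one, and
\begin{equation}
|\zeta-i(2|F|-1)|\le CZ .
\end{equation}
\end{corollary}

This determines the threshold aperture. Let $q=D/\sqrt{\lambda_0L}$. The Fresnel integral gives $|F|\le q$ everywhere. On the axis, the phase of its integrand spans an interval of length $\pi q^2/4$, so $|F|\ge q\cos(\pi q^2/8)$. This exceeds $0.5005$ for $0.503\le q\le1.6$. For $q\ge1.6$, the bound $|E(\sigma)|\le(\sqrt{2\pi}|\sigma|)^{-1}$ gives $|F|\ge1-2/(\pi q)>0.6$ on the axis. Hence, for small enough $Z$, no probe detects a soliton if $q\le0.499$, and the central probe detects one if $q\ge0.503$. The threshold is
\begin{equation}
D_c\simeq0.50\sqrt{\lambda_0L}.
\end{equation}
Extrapolated to the experiment at $L=20$~m, this gives $2.5$~m. It is consistent with the reported absence of eigenvalues at $D=1$~m and their presence at $D=10$~m.

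Corollary~\ref{cor:near} also bears on the empirical curvature radius $R_S=L+D^2/(\pi^2\lambda_0\sqrt\epsilon)$, whose theoretical status was left open in Ref.~\cite{Novkoski}. Fix $D$, $L$ and a finite set of probes at which $F\ne0$. By Eq.~\eqref{eq:near}, the phase of $u$ at any fixed $T$ is $\arg F+O(\epsilon^2)$. The curvature $1/R$ of a least-squares parabola is linear in these phases. It therefore equals its Fresnel value up to $O(\epsilon^2)$, whereas $1/R_S$ behaves like $\sqrt\epsilon$. The empirical formula may fit the measured range, but it cannot hold for the HNLSE as $\epsilon\to0$.

\section{Conclusion}

We have shown that a diffracted deep-water soliton consists of the incident soliton and two edge waves that it guides. This accounts for the observed coexistence of Fresnel fringes with a soliton eigenvalue, and makes it quantitative. Linear theory is accurate to $O(k_0\epsilon^2L)$ for every slit width. When this parameter is of order one, the fringes far from the shadow boundaries obey Eq.~\eqref{eq:law}, in which all nonlinear effects reduce to one explicit function.

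The predicted shift could be tested by varying the steepness at fixed geometry. Our estimates concern bounded ranges of $k_0\epsilon^2L$, and do not describe the eventual breakup of the soliton by transverse instabilities.

\section{Methods}

We construct a smooth version $v$ of $u_*$, show that it nearly solves Eq.~\eqref{eq:hnls}, and estimate $u-v$. Constants depend only on $Z_1$, and on $\Lambda$ where that bound is used. For functions of $T$, the symbol $O(\cdot)$ refers to $|\cdot|_X$. We write $N(u)=|u|^2u$ and $\mathcal L=i\partial_Z-\frac12\partial_Y^2$.

The one-dimensional cubic equation is globally well posed in the Schwartz class, with smooth dependence on the data. Thus $S_0$ and $\psi$ are Schwartz functions of $T$ that depend smoothly on $0\le\tau\le Z\le Z_1$ and $0\le\mu\le1$. Since $S_0=S_1$ at $\mu=0$,
\begin{equation}\label{eq:smooth}
S_1-S_0=\mu\sech T+O(\mu Z),\qquad \psi=\sech T+O(Z).
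\end{equation}

\subsection*{Construction of the approximate field}

Fix a smooth convex function $\kappa(\sigma)$ equal to $\max(\sigma,0)$ for $|\sigma|\ge1$. Fix a smooth function $\alpha(\sigma)$ that vanishes for $|\sigma|\le1$ and equals $e^{3i\pi/4}/(\sqrt{2\pi}\sigma)$ for $|\sigma|\ge2$. Set
\begin{gather*}
b=\kappa'(\sigma_+)+\kappa'(\sigma_-)-1,\qquad B=S_0+b(S_1-S_0),\\
E_0=\alpha e^{-i\sigma^2/2},\qquad E_1=E+\mathbf 1_{\sigma>0}-\kappa'-E_0 .
\end{gather*}
Then $F=b+\sum_\pm(E_0+E_1)(\sigma_\pm)$. The function $E_1$ is smooth, and $E_1'=-\alpha'e^{-i\sigma^2/2}$ for $|\sigma|\ge2$. Hence its $j$th derivative is $O((1+|\sigma|)^{j-3})$.

In each term of a sum over the edges, $\sigma$ stands for $\sigma_\pm$ and $\partial_\sigma$ for $\pm\sqrt Z\partial_Y$. The derivative $\partial_Z$ is taken at fixed $Y$, so the derivative along a ray is $\mathcal D=\partial_Z+Z^{-1}\sigma\partial_\sigma$. For $|\sigma|\ge1$ we replace $\tau_\pm$ by $Z\theta$, where
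\[
\theta=\frac{\kappa(\sigma)-\kappa(\sigma-n)}{\sigma}\in[0,1],
\]
and we now write $\psi$ for $\psi(Z,Z\theta)$. Since $\sigma_\pm-n=-\sigma_\mp$, we have $Z\theta=\tau_\pm$ wherever both $|\sigma_+|$ and $|\sigma_-|$ are at least $1$.

For $\sigma\le-1$ we have $\theta=0$. For $\sigma\ge1$ we have $\theta=1-\kappa(\sigma-n)/\sigma$, with $0\le\kappa(\sigma-n)\le\sigma$, and
\[
Z\partial_Z\theta=\frac{(\sigma-n)\kappa'(\sigma-n)-\kappa(\sigma-n)}{2\sigma}.
\]
The numerator vanishes for $|\sigma-n|\ge1$. It follows that, uniformly in $n$,
\begin{equation}\label{eq:psi}
\partial_\sigma^j\psi=O(Z/|\sigma|)\quad(j\ge1),\qquad
\partial_\sigma^j\partial_Z\psi,\ \partial_\sigma^j\mathcal D\psi=O(1)\quad(j\ge0).
\end{equation}
For a single edge we take $b=\kappa'(\sigma)$ and $\theta=\mathbf 1_{\sigma>0}$.

The approximate field is
\begin{equation}\label{eq:v}
v=B+\mu\sum_\pm\Big[E_0\psi+E_1\sech T+e^{i\sigma^2/2}\gamma\Big],\qquad
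\gamma=-Z\sigma^{-2}\bar\alpha B^2\bar\psi .
\end{equation}
The last term will cancel the phase-conjugate wave generated by the nonlinearity. Both $v$ and $\sqrt Z v_Y$ are $O(1)$. By Eq.~\eqref{eq:smooth},
\begin{equation}\label{eq:both}
v=S_0+\mu F\sech T+O(\mu Z),\qquad u_*=S_0+\mu F\sech T+O(\mu Z).
\end{equation}
Where $W\ge2$, we have $v-u_*=\mu\sum_\pm[E_1(\sech T-\psi)+e^{i\sigma^2/2}\gamma]$. Therefore, for all $Y$,
\begin{equation}\label{eq:vu}
v-u_*=O(\mu ZW^{-2}).
\end{equation}

\subsection*{Estimate of the residual}

Call $f$ \emph{negligible} if $f=O(\mu W^{-2})$ and $\sqrt Zf_Y=O(\mu W^{-1})$. We write $\equiv$ for equality up to negligible terms. For example, $\mu e^{\pm i\sigma^2/2}h$ is negligible if $h$ and $h_\sigma$ are $O((1+|\sigma|)^{-2})$. We claim that the residual
\[
\mathcal R=\mathcal Lv+\tfrac12v_{TT}+N(v)
\]
is negligible.

Since $\mathcal LF=0$, we may subtract $\mu F\sech T$ from $v$ before applying $\mathcal L$. What remains is
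\[
S_0+b(S_1-S_0-\mu\sech T)+\mu\sum_\pm\big[E_0(\psi-\sech T)+e^{i\sigma^2/2}\gamma\big].
\]
We use the three identities
\begin{align*}
\mathcal Lb&=-\frac1{2Z}\sum_\pm(\kappa'''+i\sigma\kappa''),\\
\mathcal L[E_0(\psi-\sech T)]&=iE_0\mathcal D\psi-\frac{e^{-i\sigma^2/2}}{2Z}
\Big[(\alpha'-i\sigma\alpha)'(\psi-\sech T)+2\alpha'\psi_\sigma+\alpha\psi_{\sigma\sigma}\Big],\\
\mathcal L[e^{i\sigma^2/2}\gamma]&=-B^2\bar E_0\bar\psi+\frac{e^{i\sigma^2/2}}{2Z}
\Big[2iZ\gamma_Z-2i\sigma\gamma_\sigma-i\gamma-\gamma_{\sigma\sigma}\Big].
\end{align*}
The function $\mathcal Lb$ is supported in $W\le2$. It multiplies a $Y$-independent factor of size $O(\mu Z)$, so its contribution is negligible. The functions $\gamma$, $Z\gamma_Z$ and their $\sigma$-derivatives are $O(Z|\sigma|^{-3})$. By Eqs.~\eqref{eq:smooth} and \eqref{eq:psi}, both brackets on the right and their $\sigma$-derivatives are then $O(Z\sigma^{-2})$. They vanish for $|\sigma|\le1$, so their contributions are negligible too. The $E_1$ and $\gamma$ terms in $v_{TT}$ are also negligible. Using the equations for $S_0$ and $S_1$, we obtain
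\[
\mathcal Lv+\tfrac12v_{TT}\equiv-(1-b)N(S_0)-bN(S_1)
+\mu\sum_\pm\Big[E_0\big(i\mathcal D\psi+\tfrac12\psi_{TT}\big)-B^2\bar E_0\bar\psi\Big].
\]

Next, $v-B=O(\mu W^{-1})$ and $\sqrt Z\partial_Y(v-B)=O(\mu)$. All terms of $N(v)$ that are quadratic or cubic in $v-B$ are therefore negligible, including the products of waves from different edges. Thus
\[
N(v)\equiv N(B)+\mu\sum_\pm\big[2|B|^2E_0\psi+B^2\bar E_0\bar\psi\big].
\]
Adding the two relations gives
\[
\mathcal R\equiv\big[N(B)-(1-b)N(S_0)-bN(S_1)\big]
+\mu\sum_\pm E_0\big[i\mathcal D\psi+\tfrac12\psi_{TT}+2|B|^2\psi\big].
\]
Where $W\ge2$ we have $b=p$, so the first bracket vanishes. The second also vanishes there, by Eq.~\eqref{eq:guide}. Indeed, $\psi=U_1(Z,0)\sech T$ in the lit zone, while $\mathcal D\tau_\pm=0$ in the shadow. Where $W\le2$, the right-hand side and its derivative $\sqrt Z\partial_Y$ are $O(\mu)$, by Eqs.~\eqref{eq:smooth} and \eqref{eq:psi}. This proves the claim. Since $\int W^{-2}dY\le4\sqrt Z$ for every $d$,
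\begin{equation}\label{eq:res}
\|\mathcal R\|_X\le C\mu Z^{1/4},\qquad
\|\mathcal R_Y\|_X\le C\mu Z^{-1/4},\qquad
\|\Delta\mathcal R\|_X\le C\mu Z^{3/4}.
\end{equation}

\subsection*{Existence of the solution: part (c)}

The remainder $r=u-v$ satisfies
\begin{equation}\label{eq:r}
ir_Z+\tfrac12r_{TT}-\tfrac12r_{YY}=-\mathcal R-\mathcal N,\qquad
\mathcal N=N(v+r)-N(v),\qquad r|_{Z=0}=0 .
\end{equation}
The quantity $\rho(Z)=Z^{-1/4}\|r\|_X+Z^{1/4}\|r_Y\|_X$ bounds $\sup_Y|r|_X$. Since $X$ is an algebra and $v,\sqrt Zv_Y=O(1)$, the map $r\mapsto\mathcal N$ is uniformly Lipschitz in this norm on the ball $\rho\le1$. The free propagator commutes with $\partial_Y$ and is bounded for $\|\cdot\|_X$ on $[0,Z_1]$. On that ball, Duhamel's formula and Eq.~\eqref{eq:res} give
\[
\rho(Z)\le C\int_0^Z(Z/s)^{1/4}\,[\mu+\rho(s)]\,ds .
\]
The same bound links successive Picard iterates, and it holds without $\mu$ for their differences. Gronwall's argument for $Z^{-1/4}\rho$ shows that the iterates obey $\rho\le C_1\mu Z$ and converge, provided that $C_1\mu Z_1\le1$. The constant $C_1$ depends only on $Z_1$, and can be taken fixed for $Z_1\le1$. This proves part (c).

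\subsection*{Estimate of the remainder: part (a)}

Now assume $|u|\le\Lambda$, so that $r$ is bounded. By the preceding construction and uniqueness, $\rho$ is finite near $Z=0$. The construction can be restarted at any later point where $\rho$ is finite, on an interval whose length is controlled by $\rho$. It therefore suffices to prove a priori bounds. Pointwise in $(T,Y)$,
\begin{gather*}
|\mathcal N|\le C|r|,\qquad |\mathcal N_T|\le C(|r_T|+|r|),\qquad
|\mathcal N_Y|\le C(|r_Y|+Z^{-1/2}|r|),\\
|\mathcal N_{TY}|\le C\big[|r_{TY}|+|r_Y|+Z^{-1/2}(|r_T|+|r|)+|r_Tr_Y|\big].
\end{gather*}
The first line, Eq.~\eqref{eq:res} and Gronwall's inequality give $\|r\|_X\le C\mu Z^{5/4}$, and then $\|r_Y\|_2\le C\mu Z^{3/4}$. The one-dimensional Sobolev inequality in each variable yields
\[
\|r_Tr_Y\|_2^2\le\sup_Y|r_T|_2^2\int\sup_T|r_Y|^2\,dY
\le\|r_T\|_2\|r_Y\|_2\|r_{TY}\|_2^2\le C\|r_{TY}\|_2^2 .
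\]
The estimate for $r_{TY}$ is thus linear, and Gronwall's inequality gives $\|r_Y\|_X\le C\mu Z^{3/4}$.

Since $|\partial_Y\Delta|\le1$, the weighted energy estimate for Eq.~\eqref{eq:r} is
\[
\frac{d}{dZ}\|\Delta r\|_X\le\|r_Y\|_X+C\|\Delta r\|_X+\|\Delta\mathcal R\|_X .
\]
It is justified by using $\min(\Delta,k)$ as the weight and letting $k\to\infty$. Hence $\|\Delta r\|_X\le C\mu Z^{7/4}$. Finally, for every $Y$,
\[
|r|_X^2\le2\|r\|_X\|r_Y\|_X\le C\mu^2Z^2,\qquad
\Delta|r|_X^2\le\|r\|_X^2+2\|\Delta r\|_X\|r_Y\|_X\le C\mu^2Z^{5/2}.
\]
Together with Eq.~\eqref{eq:vu}, these bounds prove Eq.~\eqref{eq:main}.

\subsection*{A single edge: part (b)}

For a single edge, $B$ and $\psi$ do not depend on $Y$ in either of the regions $\sigma\ge1$ and $\sigma\le-1$. All the terms neglected above are then $O(\mu W^{-3})$, except for the quadratic terms $\mu^2\bar BE_0^2\psi^2+2\mu^2B|E_0\psi|^2$. We cancel these by adding to $v$ the field
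\[
-\mu^2Z\sigma^{-2}\bar BE_0^2\psi^2+\mu^2Z^{-1}|E_0|^2m .
\]
Here $m(Z,T)$ solves, on each side of the edge,
\[
im_Z+\tfrac12m_{TT}+2|B|^2m+B^2\bar m=-2ZB|\psi|^2,\qquad m|_{Z=0}=0,
\]
so that $m=O(Z^2)$. The first cancellation follows from $\mathcal Le^{-i\sigma^2}=Z^{-1}(\sigma^2+i)e^{-i\sigma^2}$. The second follows from $Z^{-1}|E_0|^2=(2\pi Y^2)^{-1}$ for $|\sigma|\ge2$. Both leave errors $O(\mu^2W^{-3})$, and Eq.~\eqref{eq:vu} still holds. Each $\sigma$-derivative costs at most one factor of $W$. The new residual therefore satisfies $\partial_\sigma^j\mathcal R=O(\mu W^{j-3})$ for $j\le2$, and
\[
\|Y^k\partial_Y^j\mathcal R\|_2\le C\mu Z^{1/4+(k-j)/2},\qquad j+k\le2 .
\]

The estimates of part (a) apply to the new remainder $r$. Since $v_{YY}=O(W/Z)$,
\[
|\mathcal N_{YY}|\le C\big(|r_{YY}|+|r_Y|^2+Z^{-1/2}|r_Y|+Z^{-1}W|r|\big).
\]
Integration by parts gives $\|r_Y^2\|_2\le3\sup|r|\,\|r_{YY}\|_2$. We obtain
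\begin{align*}
\tfrac{d}{dZ}\|r_{YY}\|_2&\le C\|r_{YY}\|_2+C\mu Z^{-3/4},\\
\tfrac{d}{dZ}\|Yr_Y\|_2&\le\|r_{YY}\|_2+C\|Yr_Y\|_2+C\mu Z^{1/4},\\
\tfrac{d}{dZ}\|Y^2r\|_2&\le2\|Yr_Y\|_2+C\|Y^2r\|_2+C\mu Z^{5/4}.
\end{align*}
These inequalities are linear in the new norms. They also bound the Picard iterates, which shows that the norms are finite and vanish at $Z=0$. Integrating them in turn gives the bounds $C\mu Z^{1/4}$, $C\mu Z^{5/4}$ and $C\mu Z^{9/4}$. Consequently,
\[
|Y|^3|r|_2^2\le3\|Yr\|_2^2+2\|Y^2r\|_2\|Yr_Y\|_2\le C\mu^2Z^{7/2}.
\]
With Eqs.~\eqref{eq:main} and \eqref{eq:vu}, this proves Eq.~\eqref{eq:edge} and completes the proof of Theorem~\ref{thm}.

\subsection*{The IST spectrum in the lit zone: Corollary~\ref{cor:fringe}}

Write $u=e^{iZ/2}(\sech T+w)$. The constant phase does not affect the eigenvalues, and $w$ is even in $T$ by uniqueness. By Eqs.~\eqref{eq:main} and \eqref{eq:lit}, $|w|_2\le C\mu W^{-1/2}$. This is small throughout the zone when $K$ is large.

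For $w=0$, the eigenvalue $i$ is isolated and simple, with eigenfunction $(\phi_1,\phi_2)=(e^{-T/2},-e^{T/2})\sech T$ and left eigenfunction $(\phi_2,\phi_1)$. Multiplication by $w$ maps $H^1$ to $L^2$ with norm at most $|w|_2$. Analytic perturbation theory~\cite{Kato} therefore gives a simple eigenvalue
\[
\zeta=i+\frac i2\int\sech^2T\,\big(we^T+\bar we^{-T}\big)dT+O(|w|_2^2)
=i+i\int\sech T\,\re w\,dT+O(|w|_2^2).
\]
Also, $\mathcal E=1+\int\sech T\,\re w\,dT+\frac12|w|_2^2$. Inserting Eq.~\eqref{eq:lit} gives Eq.~\eqref{eq:law}, with a pointwise error of at most $C(|u-u_*|_2+\mu^2W^{-2})$. By Eq.~\eqref{eq:main}, the $L^2$ norm of this error over the zone is at most
\[
C\mu\big(Z^{7/4}\delta^{-1}+Z\delta^{-3/2}\big).
\]

It remains to compare this with the fringes. For any complex number $c$, the $L^2$ norm of $\re[c(F-1)]$ over the zone is comparable to $|c|(Z/\delta)^{1/2}$. The upper bound follows from Eq.~\eqref{eq:E}. For the lower bound, consider the strip $\delta\le\Delta\le1.2\,\delta$. For large $K$, the wave from the nearer edge oscillates many times there, so the root mean square of its real part approaches $1/\sqrt2$ times that of its modulus. Since $d\ge4\delta$, the modulus of the other wave is smaller by a factor of at most $3/7+o(1)$, and $3/7<1/\sqrt2$. This gives the lower bound.

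Taking $c=G$ and using $|G|>0.93$ yields the relative error $C(Z/\delta^2)^{1/4}$. Taking $c=G-1$ yields the stated error of linear theory.

\subsection*{The IST spectrum at short distance: Corollary~\ref{cor:near}}

Equation~\eqref{eq:near} follows from Theorem~\ref{thm}(a,c) and Eq.~\eqref{eq:both}. The eigenvalues of problem~\eqref{eq:zs} are the zeros of the scattering coefficient $\mathcal A(\zeta)=m_1(+\infty)$, where
\[
m_1(T)=1+\int_{-\infty}^Tu\,m_2\,ds,\qquad
m_2(T)=-\int_{-\infty}^Te^{i\zeta(T-s)}\,\bar u\,m_1\,ds .
\]
These Volterra equations show that $\mathcal A$ is Lipschitz in $u$ on bounded subsets of $L^1(dT)$, uniformly for $\im\zeta\ge0$. Hence $|\mathcal A-\mathcal A_F|\le CZ$, where $\mathcal A_F$ is the coefficient of $F\sech T$. The latter was computed by Satsuma and Yajima~\cite{SY}:
\[
\mathcal A_F(\zeta)=\frac{(\nu-|F|)\,\Gamma(\nu)^2}{\Gamma(\nu+|F|)\,\Gamma(\nu+1-|F|)},\qquad
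\nu=\frac{1-i\zeta}2 .
\]
The Cornu spiral $\int_0^se^{i\pi t^2/2}dt$ lies in the unit disk~\cite{BornWolf}, so $|F|\le\sqrt2<3/2$. All the Gamma functions are therefore finite and nonzero for $\im\zeta\ge0$, and $\mathcal A_F\to1$ uniformly at infinity. With $\zeta_F=i(2|F|-1)$, it follows that
\[
|\mathcal A_F(\zeta)|\ge c_0\min(1,|\zeta-\zeta_F|),\qquad\im\zeta\ge0,
\]
for an absolute constant $c_0>0$. For small $Z$, every zero of $\mathcal A$ thus lies in a disk of radius $O(Z)$ about $\zeta_F$. If this disk is in the lower half-plane, there is no eigenvalue. If it is in the upper half-plane, Rouch\'e's theorem gives exactly one.

\end{document}
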